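\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\def\dd{\mathrm{d}}
\def\gw{\mathrm{GW}}
\def\tr{\operatorname{tr}}
\def\mP{m_{\mathrm{P}}}
\def\tP{t_{\mathrm{P}}}
\def\kB{k_{\mathrm{B}}}
\def\bx{\mathbf{x}}
\def\bn{\mathbf{n}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
\def\bm{\mathbf{m}}

\title{Beats of gravitational waves and the limit to slow quantum interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In linearized gravity, a stochastic background of gravitational waves
decoheres an interferometer at a rate set by the kinetic energy of the probe.
This puts no limit on the size of a superposition, because the effect
disappears when the experiment is run slowly. We show that the conclusion
changes at second order in the Einstein equations. Beats between the waves
produce a tidal noise which is white down to zero frequency and decoheres
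masses at rest. We calculate the rate exactly at this order, for small rigid
systems and for free masses at any distance. In the latter case it is positive
for any two distinct mass distributions. We also obtain the optimal lower
bound on the phase diffusion of a small apparatus with an arbitrary mechanical
response. Free masses come within 6\% of this bound. Minimizing over
trajectories and durations then gives a finite quadrupole difference beyond
which fringes fade in every such apparatus. For the usual flat model of the
galactic background it is $2\times10^{4}\,\mathrm{kg\,m^2}$, whereas it is
infinite in the linear theory.
\end{abstract}

\section*{Introduction}

Feynman suggested that gravitation might put an end to quantum interference
for objects approaching the Planck mass $\mP=\sqrt{\hbar c/G}$~\cite{Feynman}.
Reynaud, Lamine and Jaekel~\cite{RLJ}, building on~\cite{earlier}, gave this
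idea a form which relies on standard physics only. They took as the environment
the stochastic background of gravitational waves (GW). For a probe of mass $m$
and velocity $v$, which spends a time $\tau$ in an interferometer of aperture
$\alpha$, they found the phase variance
\begin{equation}
\label{RLJ}
\frac{\Delta\Phi_\gw^2}{2}\simeq
\left(\frac{mv^2\sin\alpha}{\mP c^2}\right)^2\Theta_\gw\,\tau ,
\qquad \Theta_\gw=\frac{\kB T_\gw}{\hbar},
\end{equation}
where $T_\gw$ is the noise temperature of the background.

This variance depends on how the experiment is run. At fixed mass and arm
length it falls as $\tau^{-3}$, so that any superposition survives if it is
opened and closed slowly enough. Later work has treated thermal, vacuum and
squeezed gravitons~\cite{Blencowe,Kanno,Toros,Angeli}, and Matsui has given an
exact solution for conserved sources~\cite{Matsui}. These calculations use
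linearized gravity, in which a static source does not couple to free waves.
The possibility of avoiding decoherence adiabatically in flat spacetime is
stressed in~\cite{Belenchia,DSW}, where a constant rate is obtained only with a
horizon or with fluctuating matter. Scale invariant backgrounds give limits
independent of the velocity~\cite{Steane,Matsui}, but only as long as they
contain waves with periods comparable to $\tau$.

In this paper we carry the calculation to second order in the wave amplitude.
Two waves with neighbouring frequencies then produce a slowly varying curvature,
which an interferometer cannot escape by slowing down. Let $S_\gw[\omega]$ be
the strain spectrum and $\Delta Q$ the difference between the mass quadrupoles
of the two branches. For a slow apparatus which is small compared with the
wavelengths, we prove
\begin{equation}
\label{main}
\Delta\Phi_\gw^2\gtrsim\frac{121}{768}\,\frac{W}{4\hbar^2}
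\int|\Delta Q(t)|^2\,\dd t ,
\qquad
W\equiv\int_0^\infty\frac{\dd\omega}{2\pi}\,\omega^4S_\gw^2[\omega] .
\end{equation}
The sign $\gtrsim$ means that the inequality holds up to a factor tending to one
in the slow limit. It holds whatever the mechanical response of the apparatus,
and the constant is optimal. It becomes an equality with the constant $37/96$
for a rigid system, and $1/6$ for free masses with the same mean square radius
in both branches. For free masses we also obtain the rate without any
restriction on size. Finally, we minimize the full variance over trajectories
and durations. The result is a quantum/classical border which depends on the
background alone.

Several ingredients come from earlier work. The gravitation of GW energy was
described by Isaacson~\cite{Isaacson}. Averaged forces due to GW are studied
in~\cite{Garg}, and the scalar perturbations they induce in cosmology
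in~\cite{Bari}. Decoherence by scattering goes back to Joos and
Zeh~\cite{JoosZeh}, and was applied to thermal gravitons in de Sitter space
in~\cite{Bao}. Decoherence by the Newtonian field of a gas is calculated
in~\cite{Kunjummen,Takeda}. The closest analogues of our mechanism concern wave
dark matter, whose beats give a low frequency gravitational noise~\cite{Kim} and
whose decohering effect is Bose enhanced~\cite{Badurina}. To our knowledge, the
rates derived here for a GW background, the bound~(\ref{main}) and the resulting
border are new.

We keep the framework of~\cite{RLJ}. The background is classical, Gaussian,
stationary, isotropic and unpolarized, and it is not monitored. The apparatus is
a test system, and its fringe contrast is obtained by averaging the semiclassical
phase factor. Our statements concern this phase expanded to second order in the
wave amplitude; the convergence of the expansion is not studied. We set $c=1$
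in the derivations.

\section{Tidal observables}

Consider a geodesic with a triad parallel transported along it. A neighbouring
free particle obeys $\ddot x_i=-E_{ij}x_j$, where the tidal tensor $E_{ij}$ is
a projection of the Riemann tensor on this frame. It is an observable, and it is
symmetric and traceless in vacuum. In Fermi coordinates one has
$g_{00}=1+E_{ij}x_ix_j+O(x^3)$~\cite{Manasse}. This expansion is in powers of
the distance, and $E_{ij}$ is the exact curvature. We write
$A\cdot B=A_{ij}B_{ij}$, $|A|^2=A\cdot A^*$ and
$f[\nu]=\int f(t)e^{i\nu t}\dd t$.

By an apparatus we mean a closed system, which includes the probe, the beam
splitters and their support. Except in Section~\ref{free}, it is nonrelativistic
and small compared with the GW wavelengths. With its centre of mass on the
geodesic, its Lagrangian is
\begin{equation}
L=L_0-\tfrac12\,Q\cdot E ,\qquad
Q_{ij}=\int\rho\left(x_ix_j-\tfrac13\delta_{ij}\bx^2\right)\dd^3\bx ,
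\end{equation}
where $L_0$ is the Lagrangian in flat spacetime and $\rho$ the mass density.

The two branches of the interferometer coincide outside a finite time interval.
We expand the difference of their actions in powers of $E$. The linear term is
the perturbation evaluated on the unperturbed paths, and the next term is some
quadratic form. The dephasing is thus
\begin{equation}
\label{phase}
\delta\Phi_\gw=-\frac1{2\hbar}\int\Delta Q(t)\cdot E(t)\,\dd t
+\frac1\hbar\iint E_{ij}(t)\,\chi_{ijkl}(t,t')\,E_{kl}(t')\,\dd t\,\dd t'
+O(E^3).
\end{equation}
The kernel $\chi$ describes the difference between the tidal responses of the
branches. It vanishes for a rigid apparatus, in which the masses are stiffly
guided on a heavy spherical support. In general it depends on the design, and
we shall allow it to be any real kernel.

When $E=E^{(1)}+E^{(2)}+\dots$ is expanded in the wave amplitude, the term with
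$\chi$ has the same order as $\Delta Q\cdot E^{(2)}$. To obtain a statement valid
for all designs, we must calculate $E^{(2)}$ and then find how much of its effect
$\chi$ can cancel.

\section{Gravitational waves at second order}

We use synchronous coordinates and write the spatial metric as a matrix
exponential,
\begin{equation}
\dd s^2=\dd t^2-\gamma_{ij}\dd x^i\dd x^j,\qquad
\gamma=e^{H},\qquad H=h+H^{(2)}+\dots
\end{equation}
Here $h$ is a transverse traceless solution of the wave equation. The lines of
constant $\bx$ are geodesics. With $K=\frac12\gamma^{-1}\dot\gamma$, their tidal
tensor is $-\dot K-K^2$. The vacuum Einstein equations are~\cite{Landau}
\begin{equation}
\label{Einstein}
\tr(\dot K+K^2)=0,\qquad
D_jK^j{}_i=\partial_i\tr K,\qquad
\dot K+K\tr K+\gamma^{-1}\mathrm{Ric}=0 ,
\end{equation}
where $D$ and $\mathrm{Ric}$ are the covariant derivative and Ricci tensor of
$\gamma$.

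A parallel transported coframe is a matrix $\Lambda$ with
$\Lambda^T\Lambda=\gamma$ and $\dot\Lambda=\Lambda K$. At first order this is
solved by $e^{H/2}$, so that $\Lambda$ differs from $e^{H/2}$ by a rotation of
second order. Such a rotation changes the components of $K$ only at third order.
Hence $\Lambda K\Lambda^{-1}=\frac12\dot H+O(h^3)$, and the time derivative of
this matrix is $\Lambda\dot K\Lambda^{-1}$. In the transported frame we get
\begin{equation}
\label{E12}
E^{(1)}=-\tfrac12\ddot h,\qquad
E^{(2)}=X-\tfrac14\dot h^2,\qquad X\equiv-\tfrac12\ddot H^{(2)} ,
\end{equation}
where $\dot h^2$ is a matrix square.

Using $K=\frac12\dot H-\frac14[h,\dot h]+O(h^3)$, the second order parts of the
three equations~(\ref{Einstein}) become
\begin{equation}
\label{second}
\tr X=\epsilon,\qquad
\partial_jX_{ij}=\partial_i\epsilon-\dot P_i,\qquad
X=\mathcal L[H^{(2)}]+R .
\end{equation}
The second equation has been differentiated once in time, and the third one is
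written in the transported frame. The linearized Ricci operator is
$\mathcal L[f]_{ij}=\frac12(\partial_i\partial_kf_{kj}+\partial_j\partial_kf_{ki}
-\nabla^2f_{ij}-\partial_i\partial_j\tr f)$, and the sources are
\begin{align}
\epsilon&=\tfrac14\dot h_{kl}\dot h_{kl},\nonumber\\
P_i&=\tfrac14\left(\dot h_{kl}\partial_ih_{kl}+h_{kl}\partial_k\dot h_{li}
-\dot h_{kl}\partial_kh_{li}\right),\nonumber\\
R_{ij}&=-\tfrac14\partial_ih_{kl}\partial_jh_{kl}
+\tfrac12h_{kl}\partial_k\partial_lh_{ij}
-\tfrac12\partial_kh_{il}\partial_lh_{jk}\nonumber\\
&\quad+\tfrac14\left[\partial_ih_{kl}\partial_kh_{lj}
-h_{kl}\partial_i\partial_kh_{lj}+(i\leftrightarrow j)\right].
\label{sources}
\end{align}
The tensor $R$ is the sum of three pieces. One is $\mathcal L[h^2/2]$, from the
exponential. Another is $\frac14\left(h\,\nabla^2h+(\nabla^2h)\,h\right)$, from
the change of frame. The last is the standard quadratic part of the Ricci
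tensor~\cite{MTW},
\begin{multline*}
\tfrac14\partial_ih_{kl}\partial_jh_{kl}
+\tfrac12\partial_lh_{jk}(\partial_lh_{ik}-\partial_kh_{il})\\
+\tfrac12h_{kl}\left(\partial_i\partial_jh_{kl}+\partial_k\partial_lh_{ij}
-\partial_i\partial_kh_{lj}-\partial_j\partial_kh_{li}\right).
\end{multline*}
We differentiate the third equation~(\ref{second}) twice in time and insert the
other two. This gives a wave equation,
\begin{equation}
\label{wave}
(\partial_t^2-\nabla^2)X_{ij}=-\partial_i\partial_j\epsilon
+\partial_i\dot P_j+\partial_j\dot P_i+\ddot R_{ij}.
\end{equation}
Its homogeneous solutions only redefine the free waves, and we omit them.

Let $h$ be the sum of two waves $a_re_r\,e^{-i\omega_r(t-\bn_r\cdot\bx)}$,
$r=1,2$, with unit polarization tensors $e_r$ and frequencies of either sign.
Their beat has frequency $\nu=\omega_1+\omega_2$ and wavevector
$\bq=\omega_1\bn_1+\omega_2\bn_2$. For the coefficients of
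$a_1a_2\,e^{-i\nu t+i\bq\cdot\bx}$, equation~(\ref{wave}) gives
\begin{equation}
\label{X}
X_{ij}=\frac{q_iq_j\epsilon+\nu(q_iP_j+q_jP_i)-\nu^2R_{ij}}{\bq^2-\nu^2},
\qquad
\bq^2-\nu^2=-4\omega_1\omega_2\sin^2\frac\theta2 ,
\end{equation}
where $\theta$ is the angle between $\bn_1$ and $\bn_2$.

The denominator vanishes for parallel waves, but the numerator vanishes to the
same order. To see this, take
$\bn_{1,2}=(\pm\sin\frac\theta2,0,\cos\frac\theta2)$ and build the polarizations
on $\hat{\mathbf y}$ and $\bp_{1,2}=(\cos\frac\theta2,0,\mp\sin\frac\theta2)$.
At $\theta=0$ one has $q_i=\nu n_i$, $P_i=-\epsilon n_i$ and
$R_{ij}=-\epsilon n_in_j$, so the numerator is zero. A rotation by $\pi$ about
the $z$ axis changes $\theta$ into $-\theta$. Only the components $z\beta$, with
$\beta=x,y$, can therefore have a term linear in $\theta$, and to that order
they equal $\nu^2(P_\beta-R_{z\beta})$. In~(\ref{sources}), each derivative
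$\partial_\beta$ carries a factor $\theta$, and so does each derivative
contracted with the polarization of the other wave. The linear part of
$R_{z\beta}$ thus comes from its first term and from the two terms written in
the bracket, with $i=z$. Since $\partial_z=-\partial_t+O(\theta^2)$, these three
terms reproduce $P_\beta$. The numerator is consequently $O(\theta^2)$.

We write the coefficients of the beat in $X$ and $E^{(2)}$ as
$-\frac12\omega_1\omega_2Y$ and $-\frac12\omega_1\omega_2M$. The numerator
of~(\ref{X}) is a homogeneous polynomial of degree four in the frequencies, with
coefficients smooth in $\theta$. It follows that
\begin{equation}
\label{bounded}
M=Y-\tfrac12(e_1e_2+e_2e_1),\qquad
|Y|,\,|M|\le C\left(\frac{\omega_>}{\omega_<}\right)^2 ,
\end{equation}
where $\omega_>$ and $\omega_<$ are the larger and smaller of $|\omega_1|$ and
$|\omega_2|$, and $C$ is a numerical constant. For $\theta\neq0$ the kernels are
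continuous in the frequencies. At zero beat frequency, (\ref{X}) reduces to
\begin{equation}
\label{static}
Y_{ij}=(e_1\cdot e_2)\,\hat q_i\hat q_j,\qquad \hat\bq=\bq/|\bq|,\qquad\nu=0 .
\end{equation}
This means that $X_{ij}=\partial_i\partial_j\varphi$ with
$\nabla^2\varphi=\epsilon$. As the mean of $\epsilon$ is $8\pi G$ times the GW
energy density~\cite{Isaacson}, we recognize the Poisson equation for a source
made of radiation.

\section{The beat noise of gravitational backgrounds}

We decompose the background over two real unit polarizations $A=+,\times$,
\begin{align}
h(t,\bx)&=\sum_A\int_{-\infty}^{\infty}\frac{\dd\omega}{2\pi}
\int\frac{\dd^2\bn}{4\pi}\,a_A(\omega,\bn)\,e^A(\bn)\,
e^{-i\omega(t-\bn\cdot\bx)},\nonumber\\
\langle a_A(\omega,\bn)\,a_B^*(\omega',\bn')\rangle
&=\tfrac52S_\gw[\omega]\,\delta_{AB}\,2\pi\delta(\omega-\omega')\,
4\pi\delta^2(\bn-\bn'),
\label{background}
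\end{align}
with $a_A(-\omega,\bn)=a_A^*(\omega,\bn)$. Each of the five orthonormal
components of $h$ at a given point then has the two-sided spectrum $S_\gw$.
This is the normalization of~\cite{RLJ}. In terms of the number $n_\gw$ of
gravitons per mode and of the Planck time $\tP$,
\begin{equation}
\label{Sn}
S_\gw=\tfrac{32}5\,\tP^2\,\Theta_\gw,\qquad\Theta_\gw=|\omega|\,n_\gw .
\end{equation}
We suppose that $S_\gw$ is bounded and vanishes outside a band
$0<\omega_-\le|\omega|\le\omega_+$. The expansion about flat spacetime also
requires durations short compared with $(G\rho_\gw)^{-1/2}$, where $\rho_\gw$ is
the mass density of the background.

Each component of $E^{(1)}$ has the spectrum $\frac14\nu^4S_\gw[\nu]$. The field
$E^{(2)}$ has zero mean by isotropy and is uncorrelated with $E^{(1)}$. It is the
double integral of $-\frac14\omega_1\omega_2\,a_1a_2M$ over the modes, so Wick's
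theorem gives for each of its five components the spectrum
\begin{equation}
\label{S2}
S_M[\nu]=\frac5{32}\int_{-\infty}^\infty\frac{\dd\omega_1}{2\pi}\,
\omega_1^2S_\gw[\omega_1]\;\omega_2^2S_\gw[\omega_2]\;\|M\|^2 ,
\qquad\omega_2=\nu-\omega_1 .
\end{equation}
Here $\|M\|^2$ is $|M|^2$ summed over the four pairs of polarizations and
averaged over both directions. We denote the associated scalar product by
$(\,,)$. The prefactor is $\frac15\times2\times(\frac14)^2\times(\frac52)^2$.
Higher orders cannot cancel this noise at leading order. After Wick ordering,
they correct the linear and quadratic kernels by terms with more powers of
$S_\gw$, and add noises uncorrelated with both.

The norm $\|M\|^2$ depends only on $\omega_2/\omega_1$. By~(\ref{bounded}) and
dominated convergence, it is bounded on the band and continuous. Since
translations are continuous in $L^2$, the spectrum~(\ref{S2}) is continuous at
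$\nu=0$, with
\begin{equation}
\label{S0}
S_M[0]=\frac5{16}\,\|M\|^2_{\nu=0}\,W .
\end{equation}

To evaluate the norm, we split $M$ at $\nu=0$ into two traceless tensors,
\begin{equation}
M=F-N,\quad F=(e_1\cdot e_2)\left(\hat\bq\hat\bq-\tfrac13\right),\quad
N=\tfrac12(e_1e_2+e_2e_1)-\tfrac13\,e_1\cdot e_2 .
\end{equation}
The sums over polarizations may be taken in the circular basis
$e_r=\bm_r\bm_r$, with $\bm_r=(\bp_r\pm i\hat{\mathbf y})/\sqrt2$. The variable
$u=\sin^2\frac\theta2$ is uniformly distributed on $[0,1]$. The product
$\zeta=\bm_1\cdot\bm_2$ equals $1-u$ for two pairs of polarizations and $-u$ for
the other two. Since $\hat\bq$ lies along the $x$ axis, all four pairs satisfy
\[
e_1\cdot e_2=\zeta^2,\qquad|\bm_1\cdot\bm_2^*|=1-|\zeta|,\qquad
(\hat\bq\cdot\bm_1)(\hat\bq\cdot\bm_2)=\tfrac12(1-u).
\]
The three scalar products are then elementary integrals,
\begin{align}
\|F\|^2&=\sum\int_0^1\dd u\;\tfrac23\zeta^4=\frac8{15},\nonumber\\
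\|N\|^2&=\sum\int_0^1\dd u\left[\tfrac12\zeta^2\left(1+(1-|\zeta|)^2\right)
-\tfrac13\zeta^4\right]=\frac7{15},\nonumber\\
(F,N)&=\sum\int_0^1\dd u\left[\tfrac12\zeta^3(1-u)-\tfrac13\zeta^4\right]
=-\frac7{60}.
\label{Gram}
\end{align}
For any real $\lambda$, they give
\begin{equation}
\label{lambda}
\|F-\lambda N\|^2=\frac{121}{240}+\frac7{15}\left(\lambda+\frac14\right)^2 .
\end{equation}
With $\lambda=1$ we find $\|M\|^2=37/30$. The tidal field of the background thus
has a white component,
\begin{equation}
\label{white}
S_M[0]=\frac{37}{96}\,W ,
\end{equation}
although the background contains no wave of frequency below $\omega_-$.

\section{Diffusion and decoherence in small interferometers}

We now return to the dephasing~(\ref{phase}). For a given pair of modes, the
coefficient of $a_1a_2$ is
\begin{equation}
\label{kernel}
\frac{\omega_1\omega_2}{4\hbar}\Big(\Delta Q[\nu]^*\cdot M+B(e_1,e_2)\Big),
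\end{equation}
where $B$ is a bilinear form determined by $\chi$ and by the two frequencies.
The first order tidal field of a wave at the origin is
$\frac12\omega_r^2a_re_r$. The term $B$ therefore depends on the directions of
the waves only through their polarization tensors, whereas $M$ also depends on
$\hat\bq$. This is what prevents a complete cancellation.

The functions $B(e_1,e_2)$ form a space of dimension 25 which is invariant under
rotations. Project each component of $M$ orthogonally on this space. The result
is a rotation covariant bilinear map from two tensors of spin 2 to a tensor of
spin 2. Spin 2 occurs only once in the product of two spins 2, so this map is a
multiple of $N$. The part of $M$ orthogonal to every $B$ is thus
\begin{equation}
M_\perp=M-\frac{(N,M)}{\|N\|^2}\,N .
\end{equation}
By isotropy, $\|A\cdot M_\perp\|^2=\frac15|A|^2\|M_\perp\|^2$ for any symmetric
traceless $A$. The squared norm of the bracket in~(\ref{kernel}) is therefore at
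least $\frac15|\Delta Q[\nu]|^2\|M_\perp\|^2$, and one choice of $B$ attains
this value.

Distinct pairs of frequencies contribute separately to the variance
$\Delta\Phi_\gw^2$ of $\delta\Phi_\gw$. Let $S_\perp$ be the spectrum~(\ref{S2})
with $M$ replaced by $M_\perp$. Adding the first order noise, we obtain for every
apparatus
\begin{equation}
\label{bound}
\Delta\Phi_\gw^2\ge\frac1{4\hbar^2}\int_{-\infty}^\infty\frac{\dd\nu}{2\pi}\,
|\Delta Q[\nu]|^2\,S_E[\nu],
\qquad S_E[\nu]\equiv\tfrac14\nu^4S_\gw[\nu]+S_\perp[\nu].
\end{equation}
Equality holds for a suitable real kernel $\chi$, since $B$ can be chosen
separately for each pair of frequencies and its opposite. At $\nu=0$,
equation~(\ref{lambda}) shows that $M_\perp=F+\frac14N$. The argument leading
to~(\ref{S0}) applies to $S_\perp$, which is bounded and continuous at zero
frequency, with
\begin{equation}
\label{b}
b\equiv S_\perp[0]=\frac5{16}\times\frac{121}{240}\,W=\frac{121}{768}\,W .
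\end{equation}

The first term of $S_E$ is the linear theory. For a flat spectrum it contributes
$S_\gw\int|\Delta\ddot Q|^2\dd t/16\hbar^2$, which has the form~(\ref{RLJ})
because $\Delta\ddot Q\sim mv^2\sin\alpha$. Now slow down a given experiment, by
setting $\Delta Q(t)=f(t/\tau)$ with $f$ smooth and of compact support. The first
order variance is
\begin{equation}
\label{adiabatic}
\frac1{16\hbar^2}\int\frac{\dd\nu}{2\pi}\,\nu^2S_\gw[\nu]\;
\big|\nu\tau f[\nu\tau]\big|^2 .
\end{equation}
By dominated convergence it tends to zero as $\tau\to\infty$. This is true for any
spectrum with $\int\nu^2S_\gw\dd\nu<\infty$, that is, for any finite energy
density. In the second order term, $|\Delta Q[\nu]|^2$ concentrates at $\nu=0$.
This term is therefore asymptotic to $b\int|\Delta Q|^2\dd t/4\hbar^2$, which
grows in proportion to $\tau$ and does not involve $\chi$. This
proves~(\ref{main}). For a rigid apparatus $B=0$, and the same argument gives an
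equality with the constant of~(\ref{white}).

A simple mount illustrates the role of $\chi$. Let the background be a narrow
band around $\omega$, and let each mass be tied to its support by an isotropic
spring of frequency $\omega_0$. The forced displacement
$-E^{(1)}\bx/(\omega_0^2-\omega^2)$ adds the averaged potential
$-\frac12m|E^{(1)}\bx|^2/(\omega_0^2-\omega^2)$. The slow part of $(E^{(1)})^2$
is that of $\frac14\omega^2\dot h^2$. If $\int\rho\,\bx^2\dd^3\bx$ is the same in
both branches, $M$ is thus replaced by
\begin{equation}
\label{spring}
F-\lambda N,\qquad\lambda=\frac{\omega_0^2}{\omega_0^2-\omega^2}.
\end{equation}
Rigid mounts correspond to $\lambda=1$ and free masses to $\lambda=0$. The optimum
$\lambda=-\frac14$ is reached at $\omega_0=\omega/\sqrt5$.

It remains to relate the variance to the contrast
$V=|\langle\exp(i\delta\Phi_\gw)\rangle|$, since the phase is no longer Gaussian.
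After diagonalizing its quadratic part, we can write its fluctuation as
$\sum_k[l_k\xi_k+d_k(\xi_k^2-1)]$, with independent standard normal variables
$\xi_k$. Gaussian integration gives
\begin{equation}
\Delta\Phi_\gw^2=\sum_k(l_k^2+2d_k^2),\qquad
V^{-4}=\prod_k(1+4d_k^2)\exp\frac{2l_k^2}{1+4d_k^2}.
\end{equation}
Each factor lies between $1+4d_k^2+2l_k^2$ and $\exp(4d_k^2+2l_k^2)$. Hence
\begin{equation}
\label{contrast}
\exp\left(-\tfrac12\Delta\Phi_\gw^2\right)\le V\le
\left(1+2\Delta\Phi_\gw^2\right)^{-1/4},
\end{equation}
so that a large variance always destroys the fringes.

The exponential law holds in the limit where $\max|d_k|\to0$ at fixed variance.
This is the case for a slow rigid apparatus. Its kernel is bounded by a constant
times $|\Delta Q[\omega_1+\omega_2]|$, so Young's inequality bounds $\max|d_k|$ by
a constant times $\int|\Delta Q[\nu]|\dd\nu$. At fixed variance this integral
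decreases as $\tau^{-1/2}$.

\section{Free masses at arbitrary distances}
\label{free}

The bound~(\ref{main}) says nothing about branches with equal quadrupoles, or
about systems larger than the wavelengths. Both cases can be treated when the
masses are free, apart from the weak forces which slowly open and close the
interferometer.

In synchronous coordinates the Lagrangian is
$\sum\frac12m\gamma_{ij}\dot x^i\dot x^j-U$, where the potential $U$ depends on
time and on the distances between the masses. We slow the motion by a factor
$\tau$ and scale $U$ by $\tau^{-2}$. In the variable $t/\tau$, the action has an
overall factor $1/\tau$ and contains no time derivative of the metric. The terms
of the phase which are linear or quadratic in $h$, including those due to the
deflection of the paths, are therefore $O(1/\tau)$. There remains the term
$\int\Delta T_{ij}H^{(2)}_{ij}\dd^4x/2\hbar$, where $\Delta T_{ij}$ is the
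difference between the stresses of the branches. It survives because
$H^{(2)}=2X/\nu^2$ is large at low frequencies.

We consider histories for which $\Delta T_{ij}=\partial_t^2\Pi_{ij}$, with
$\Pi_{ij}(t/\tau,\bx)$ smooth in time and of compact support. This holds in
particular when masses are pushed against each other in pairs along straight
lines, and later brought back in the same way. The conservation law
$\ddot\rho=\partial_i\partial_jT_{ij}$ and two integrations by parts give
\begin{equation}
\Delta\rho=\partial_i\partial_j\Pi_{ij},\qquad
\delta\Phi_\gw=-\frac1\hbar\int\Pi\cdot X\,\dd^4x+O(1/\tau).
\end{equation}
The bound~(\ref{bounded}) allows us to take $\tau\to\infty$ under the integrals
which give the variance, and so to use the static kernel~(\ref{static}). With a
tilde for the spatial Fourier transform, we have
\[
\tilde\Pi\cdot Y=-\zeta^2\,\frac{\Delta\tilde\rho}{\bq^2},\qquad
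\bq^2=4\omega^2u,\qquad\sum\zeta^4=2\left[(1-u)^4+u^4\right].
\]
Wick's theorem gives the variance per unit time as
$\frac{25}{16\hbar^2}\int_0^\infty\frac{\dd\omega}{2\pi}\,
\omega^4S_\gw^2\|\tilde\Pi\cdot Y\|^2$. Using~(\ref{Sn}) and restoring $c$, we
obtain $\Delta\Phi_\gw^2\simeq2\int\Gamma\,\dd t$ with
\begin{equation}
\label{rate}
\Gamma=\frac2\pi\int_0^\infty\dd\omega\,(\Theta_\gw\tP)^2
\int_0^1\dd u\,\frac{(1-u)^4+u^4}{u^2}
\int\frac{\dd^2\hat\bq}{4\pi}\,
\left|\frac{\Delta\tilde\rho\,(2\omega\sqrt u\,\hat\bq/c)}{\mP}\right|^2 .
\end{equation}
The integral converges at $u=0$ because the branches have the same mass and
centre of mass. Unlike~(\ref{RLJ}), this rate compares the mass itself with the
Planck mass, and no velocity appears in it.

The rate is strictly positive whenever $\Delta\rho\neq0$ and $W>0$. Indeed
$\Gamma=0$ would force $\Delta\tilde\rho$ to vanish on a ball, and hence
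everywhere, since it is an entire function. For example, two spherically
symmetric histories do not couple to transverse traceless waves, and are immune
at first order for any size and speed. They are nevertheless decohered at the
rate~(\ref{rate}).

For a small system, $\Delta\tilde\rho\simeq-\frac12\int\Delta\rho\,
(\bq\cdot\bx)^2\dd^3\bx$. With $\Delta I=\int\Delta\rho\,\bx^2\dd^3\bx$, the
angular average of its square is
$\frac14|\bq|^4(\frac2{15}|\Delta Q|^2+\frac19\Delta I^2)$, so that
\begin{equation}
\label{smallfree}
2\Gamma=\frac{W}{4\hbar^2}\left(\frac16|\Delta Q|^2+\frac5{36}\Delta I^2\right).
\end{equation}
The first coefficient equals $\frac5{16}\|F\|^2$, in agreement with the value
$\lambda=0$ found in Fermi coordinates in~(\ref{spring}). To obtain $\Delta I=0$,
take two identical pairs of masses on perpendicular axes, and extend one pair in
the first branch and the other pair in the second. For any spectrum, this
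arrangement exceeds the bound~(\ref{main}) only by the factor $128/121$.

Scattering theory provides an independent check of~(\ref{rate}). The cross
section for long unpolarized GW on a mass $m$ is~\cite{Peters}
\begin{equation}
\frac{\dd\sigma}{\dd\Omega}=G^2m^2\,\frac{(1-u)^4+u^4}{u^2},\qquad
\dd\Omega=4\pi\,\dd u .
\end{equation}
For weak scattering, the decoherence rate is half the scattering rate calculated
from the difference of the two amplitudes~\cite{JoosZeh}. We therefore replace
$m^2$ by $\frac12|\Delta\tilde\rho|^2$, and multiply by the graviton flux
$n_\gw\omega^2\dd\omega/\pi^2$ and by the Bose factor $n_\gw+1$. For
$n_\gw\gg1$ this reproduces~(\ref{rate}), including its numerical factor.

\section{The border between quantum and classical behaviours}

The first order noise penalizes fast experiments and the beat noise penalizes
slow ones. We now find the best compromise. We measure the size of a
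superposition by its quadrupole difference averaged around some instant, taken
as $t=0$,
\begin{equation}
\overline Q=\int w(t)\,\Delta Q(t)\,\dd t .
\end{equation}
The window $w$ is real, with $w[\nu]$ continuous, $w[0]=1$, $|w[\nu]|\le1$, and
$w[\nu]=0$ for $|\nu|>\omega_c$. The averaging leaves out superpositions which
last much less than $1/\omega_c$. We choose $\omega_c$ so that $S_E$ has a
positive lower bound for $|\nu|\le\omega_c$. By~(\ref{b}) and continuity, this
is possible for every nonzero background.

The Cauchy--Schwarz inequality gives
\begin{equation}
|\overline Q|^2\le\mathcal I\int\frac{\dd\nu}{2\pi}\,|\Delta Q[\nu]|^2S_E[\nu],
\qquad
\mathcal I\equiv\int\frac{\dd\nu}{2\pi}\,\frac{|w[\nu]|^2}{S_E[\nu]}<\infty .
\end{equation}
Together with~(\ref{bound}) and~(\ref{contrast}), it shows that every small
apparatus satisfies
\begin{equation}
\label{border}
\frac{\Delta\Phi_\gw^2}2\ge\frac{|\overline Q|^2}{Q_*^2},\qquad
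V\le\left(1+\frac{4|\overline Q|^2}{Q_*^2}\right)^{-1/4},\qquad
Q_*^2\equiv8\hbar^2\,\mathcal I ,
\end{equation}
whatever its trajectories, duration and mechanical response.

The bound on the variance is optimal among dephasings of the form~(\ref{phase}).
Equality holds for $\Delta Q[\nu]=\overline Q\,w[\nu]/(\mathcal I S_E[\nu])$ and
the optimal $\chi$. This profile is square integrable and $S_E$ is bounded, so
smooth histories of finite duration come arbitrarily close to it. In the linear
theory the same infimum is zero, by~(\ref{adiabatic}), and $Q_*$ is infinite.

Let us evaluate $Q_*$ for a plateau, $S_\gw=S_0$ on the whole band. We take
$\omega_c=\omega_+$, with $w[\nu]$ a fixed function of $\nu/\omega_+$, and
consider a wide band and a weak background,
\begin{equation}
\label{regime}
\omega_-\ll\omega_+,\qquad S_0\,\omega_+^2\ll\omega_- .
\end{equation}
Then $W\simeq S_0^2\omega_+^5/10\pi$. The two terms of $S_E$ define the frequency
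\begin{equation}
\nu_*\equiv\left(\frac b{S_0}\right)^{1/4}\simeq
\omega_+\left(\frac{121\,S_0\,\omega_+}{7680\,\pi}\right)^{1/4}\ll\omega_+ .
\end{equation}
In $S_\perp[\nu]$, the pairs with $\omega_<\ge|\nu|$ have
$\omega_>\le2\omega_<$. Their kernels are uniformly bounded, and they contribute
$b\,(1+o(1))$ for $|\nu|\ll\omega_+$. The other pairs have $\omega_>\le2|\nu|$.
By~(\ref{bounded}) they contribute $O(S_0^2\nu^6/\omega_-)$, and only for
$|\nu|>\omega_-$. Under~(\ref{regime}) this is negligible against the first order
term $\frac14S_0\nu^4$. Finally, frequencies above any fixed fraction of
$\omega_+$ contribute $O(1/S_0\omega_+^3)$ to $\mathcal I$, while those below
$\nu_*$ contribute at least a constant times $1/S_0\nu_*^3$. The window therefore
drops out, and
\begin{equation}
\label{I}
\mathcal I\simeq\frac{\omega_-}{\pi b}
+\frac1\pi\int_{\omega_-}^\infty\frac{\dd\nu}{b+\frac14S_0\nu^4}.
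\end{equation}
Since $\int_0^\infty\dd x/(x^4+4)=\pi/8$, the two limiting cases are
\begin{equation}
\label{cases}
Q_*^2\simeq\frac{8\hbar^2\omega_-}{\pi b}\quad(\nu_*\ll\omega_-),\qquad\qquad
Q_*^2\simeq\frac{4\hbar^2}{S_0\nu_*^3}\quad(\omega_-\ll\nu_*).
\end{equation}
In the first case the best history has a flat spectrum filling the gap below the
band. In the second case it is
\begin{equation}
\Delta Q(t)\simeq\overline Q\,e^{-\nu_*|t|}
\left(\cos\nu_*t+\sin\nu_*|t|\right),
\end{equation}
and nothing is gained by taking much longer than $1/\nu_*$.

The model of the galactic background used in~\cite{RLJ} has
$S_0=10^{-34}\,\mathrm{Hz}^{-1}$ between $1\,\mu$Hz and $1\,$mHz, so the
averaging time is less than an hour. It gives
\begin{equation}
b\simeq4.9\times10^{-82}\,\mathrm s^{-3},\qquad
\nu_*\simeq1.5\times10^{-12}\,\mathrm s^{-1},\qquad
Q_*\simeq2\times10^4\,\mathrm{kg\,m^2}.
\end{equation}
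The best history then lasts for about ten days. If the plateau extended below
$\nu_*$, the border would fall to $Q_*\simeq12\,\mathrm{kg\,m^2}$, with
$1/\nu_*\simeq2\times10^4$ years. Both durations are far below the Hubble time
and below $(G\rho_\gw)^{-1/2}\simeq3\times10^{21}\,$s. Since $S_E$ increases with
$S_\gw$, adding other backgrounds of the same kind can only lower $Q_*$.

\section*{Conclusion}

The result is easily compared with~(\ref{RLJ}) for a plateau which extends below
the frequencies of the motion. For motions slow compared with $\omega_+$, the
bound~(\ref{bound}) reads
\begin{equation}
\label{final}
\frac{\Delta\Phi_\gw^2}2\gtrsim\int\dd t\left[
\frac15\left(\frac{|\Delta\ddot Q|}{\mP c^2}\right)^2\Theta_\gw
+\frac{121}{1500\,\pi}\left(\frac{\omega_+^2|\Delta Q|}{\mP c^2}\right)^2
(\Theta_\gw\tP)^2\,\omega_+\right].
\end{equation}
The first term is the law of Reynaud, Lamine and Jaekel. The second comes from
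the nonlinearity of general relativity. It acts on masses at rest, and no
mechanical design removes it. For $\omega_-\ll\nu_*$, the minimum of the sum at
fixed $\overline Q$ is
\begin{equation}
\frac{\Delta\Phi_\gw^2}2\simeq\frac85
\left(\frac{\nu_*^2|\overline Q|}{\mP c^2}\right)^2\frac{\Theta_\gw}{\nu_*}.
\end{equation}
This has the form~(\ref{RLJ}), but the kinetic energy and the duration are now
fixed by the background and by the size of the superposition.

The effect is a limit of principle. It is far too weak to affect present
interferometers, and we do not claim that it dominates the Newtonian noise of
surrounding matter or the direct effect of very long primordial waves. Like any
dephasing by a classical noise, it could be reduced by measuring the tidal field
and correcting the phase. Two questions are left open: the best constants for
higher multipoles when the mechanical response is arbitrary, and the corrections
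due to the anisotropy and the finite number of the galactic sources.

\end{document}
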